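\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title[A martingale proof of the excursion theorem]{A martingale proof of the excursion theorem for Brownian motion indexed by the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abraham and Le Gall proved that the excursions of Brownian motion indexed by the Brownian tree are conditionally independent given their boundary sizes, and that these sizes are the jumps of a stable branching process. We give a short proof, which includes the construction of the excursion measure and of the boundary sizes. When the excursions are ordered by local time, the special Markov property gives their compensator directly. Tanaka's formula for $(1-|x|/\ve)_+^2$ then gives a martingale with second moment $O(\ve)$, whose jumps are the differences between the jumps of the branching process and the approximate boundary sizes. The theorem follows from these two facts and the strong Markov property.
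\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $B$ be a linear Brownian motion started at $x$ under $P_x$, with filtration $(\mathcal B_t)$ and local time $L$ at $0$. Let $\N_x$ be the excursion measure of the Brownian snake $(W_s,\Lambda_s)_{0\le s\le\sigma}$ with spatial motion $(B,L)$, started at $(x,0)$; see \cite[Chapter IV]{book}.

Thus the lifetime process $\zeta$ follows It\^o's measure, with $\N_x(\max\zeta>h)=1/(2h)$. It codes a real tree $\mathcal T$, with projection $p:[0,\sigma]\to\mathcal T$. Given $\zeta$, each $W_s$ is a Brownian path of duration $\zeta_s$, and $\Lambda_s$ is its local time process at $0$. Two paths $W_s,W_{s'}$ agree up to time $\min_{[s,s']}\zeta$ and then evolve independently. A hat denotes the endpoint of a path, and the label of $p(s)$ is $\hat W_s$.

For $r\ge0$, let $\tau_r$ be the hitting time of $(0,r)$ by $(B,L)$. Let $\tau_r(s)\in[0,\infty]$ be the same time for $(W_s,\Lambda_s)$. For $(x,r)\ne(0,0)$, the corresponding exit measure has total mass
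\begin{equation}\label{exit}
X_r=\lim_{\eta\downarrow0}X_r^\eta\quad\N_x\text{-a.e.},\qquad
X_r^\eta=\frac1\eta\int_0^\sigma\one\{\tau_r(s)<\zeta_s<\tau_r(s)+\eta\}\,\dd s .
\end{equation}
Under $\N_0$, the \emph{local time exit process} $X$ is the c\`adl\`ag version of $(X_r)_{r>0}$.

Under $\N_0$, let $(C_i)_{i\in I}$ be the connected components of the set of points of $\mathcal T$ with nonzero label. Each $J_i=p^{-1}(C_i)$ is open and nonempty. Let $u_i$ be the point of $\overline{C_i}$ closest to the root, and let $h_i$ be its height. For every $s\in J_i$, the last zero of $W_s$ is $h_i$. Hence $\hat\Lambda$ takes a constant value $\ell_i$ on $J_i$, called the \emph{level} of $C_i$. The \emph{excursion} $e_i$ is the snake observed only during $J_i$:
\[
e_i(t)=W_{\gamma_i(t)}(h_i+\cdot),\qquad
\gamma_i(t)=\inf\{s:\mathrm{Leb}(J_i\cap[0,s])>t\}\wedge\sup J_i .
\]
It belongs to the space $\cS$ of continuous functions from $\R_+$ to finite paths, and it is the excursion called $\tilde W^{(u_i)}$ in \cite{ALG}. Both points are checked in Section \ref{sec:comp}.

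For $e\in\cS$ and $\ve>0$, put
\[
f_\ve(y)=\ve^{-2}\one\{0<|y|<\ve\},\qquad
A_\ve(e)=\int_0^\infty f_\ve(\hat e(t))\,\dd t,\qquad
Z(e)=\liminf_{\ve\downarrow0}A_\ve(e).
\]
The quantity $Z$ is the \emph{boundary size}, written $Z_0^*$ in \cite{ALG}. Let $\theta_\lambda$ be the scaling that multiplies labels by $\sqrt\lambda$, lifetimes by $\lambda$ and durations by $\lambda^2$. Finally, let
\[
\pi(\dd z)=\sqrt{\tfrac{3}{2\pi}}\;z^{-5/2}\,\dd z\qquad(z>0).
\]

\begin{theorem}\label{main}
There is a $\sigma$-finite measure $\M_0$ on $\cS$ with the following properties.
\begin{enumerate}
\item[(a)] For every measurable $\Phi\ge0$,
\[
\N_0\Big(\sum_i\Phi(\ell_i,e_i)\Big)=\int_0^\infty\M_0(\Phi(r,\cdot))\,\dd r .
\]
\item[(b)] $\N_0$-a.e., the levels $\ell_i$ are distinct, they are exactly the jump times of $X$, and
$\lim_{\ve\downarrow0}A_\ve(e_i)=\Delta X_{\ell_i}>0$ for all $i$. In particular, $A_\ve\to Z\in(0,\infty)$, $\M_0$-a.e. Moreover,
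\begin{equation}\label{rate}
\M_0\big((A_\ve-Z)^2\big)\le 8\ve/5 .
\end{equation}
\item[(c)] There is a unique family of probability measures $\M_0^z=\M_0(\cdot\mid Z=z)$, $z>0$, such that $\M_0=\int\M_0^z\,\pi(\dd z)$, $\M_0^z(Z=z)=1$, and $\theta_\lambda$ maps $\M_0^z$ to $\M_0^{\lambda z}$.
\item[(d)] Under $\N_0$ and conditionally on $X$, the excursions are independent, and the excursion of level $r$ has law $\M_0^{\Delta X_r}$. That is, for measurable $G\ge0$ and $g:(0,\infty)\times\cS\to[0,1]$,
\begin{equation}\label{product}
\N_0\Big(G(X)\prod_i g(\ell_i,e_i)\Big)
=\N_0\Big(G(X)\prod_{r:\,\Delta X_r>0}\M_0^{\Delta X_r}(g(r,\cdot))\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Previous proofs}
Part (d) is the main theorem of Abraham and Le Gall \cite[Theorem 4]{ALG}. Parts (a)--(c) contain the results needed to state it \cite[Theorem 1 and Propositions 2, 3, 33]{ALG}. There, $A_\ve$ converges along a sequence. Convergence as $\ve\downarrow0$ is due to Le Gall \cite[Section 10]{disks}.

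I know of two proofs. The original one constructs the excursion measure as a weak limit of truncated snakes. It then proves a re-rooting formula and uses it to define $Z$ and to compute the joint law of $Z$ and the duration. This law and a coupling show that the exit measures converge along with the truncated snakes, which leads to the identification of the jumps. Finally, the excursions are embedded in a Poisson process on an enlarged space.

The second proof is due to Riera and Rosales-Ortiz \cite{RR2}, who treat much more general Markov processes indexed by L\'evy trees. They explore the tree in contour order, using the additive functional constructed in \cite{RR1}. They prove an exit formula, construct boundary sizes from exit local times, obtain a Poisson process of excursions, and relate it to the L\'evy tree coded by the local time. They then check consistency with \cite{ALG}. An analogous theory for self-similar Markov trees is developed in \cite{BRR}.

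\subsection{What is new}
The contribution of this paper is the proof, together with the bound \eqref{rate}, which I have not seen elsewhere. The main observation is that
\[
M_r^\ve=X_r+\frac2\ve\int_0^rX_a\,\dd a-\sum_{\ell_i\le r}A_\ve(e_i)
\]
is a martingale with $\N_0((M^\ve_r)^2)\le 8r\ve/5$, although $X_r$ itself is not square integrable. So the jumps of $M^\ve$ tend to $0$ with $\ve$. This one estimate shows that boundary sizes exist, that they equal the jumps of $X$, and that $X$ has no other jumps.

The proof needs no weak convergence of snakes, no re-rooting, no contour-order additive functional, no L\'evy tree and no auxiliary Poisson process. It uses no result from the excursion theories of \cite{ALG,RR2}. Its inputs about the snake are the four general facts in Section \ref{sec:tools}. Section \ref{sec:min} deduces the version for excursions above the minimum \cite[Theorem 40]{ALG}. We do not reprove the other descriptions of $\M_0$ in \cite{ALG}, which are not part of the theorem.

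Tanaka formulas for superprocesses are classical; see \cite{AL}. The leading-order cancellation between the last two terms of $M^\ve$ reflects an identity of Le Gall and Riera \cite{LGR}: $\int_0^\infty X_a\,\dd a$ is the occupation density of the labels at $0$. We do not use these results.

\section{Standard tools}\label{sec:tools}

\noindent\textbf{(S1) Moment formulas} \cite[Section IV.2]{book}. For a measurable function $F$ of a finite path, write
\[
I(F)=\int_0^\sigma F(W_s,\Lambda_s)\,\dd s,\qquad
F_t=F\big((B,L)|_{[0,t]}\big),\qquad
U_t=E_x\Big[\int_t^\infty F_u\,\dd u\Bigm|\mathcal B_t\Big].
\]
We call $U$ the potential of $F$. If $F\ge0$, then
\[
\N_x(I(F))=E_x\int_0^\infty F_t\,\dd t,\qquad
\N_x(I(F)^2)=4E_x\int_0^\infty U_t^2\,\dd t .
\]
By polarization, the second formula also holds for bounded signed $F$ that vanish on all sufficiently long paths.

\medskip
\noindent\textbf{(S2) Exit measures} \cite[Chapter V and Section VI.1]{book}, \cite[formula (6)]{CLG}. For $(x,r)\neq(0,0)$, the limit \eqref{exit} exists and $\N_x(X_r)=1$. With $v_t(\lambda)=(\lambda^{-1/2}+t\sqrt{2/3})^{-2}$,
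\[
\N_x(1-e^{-\lambda X_r})=v_{|x|+r}(\lambda),\qquad
\N_x(X_r>0)=\N_x(\exists s:\tau_r(s)<\infty)=\frac{3}{2(|x|+r)^2}.
\]
These are the usual formulas for exit from a half-line, applied to $W'=|W|-\Lambda$. Indeed, by Tanaka's formula, $|B|-L$ is a $(\mathcal B_t)$-Brownian motion, and it first hits $-r$ at time $\tau_r$. So $W'$ is an ordinary Brownian snake started at $|x|$, and $X_r$ is the mass of its exit measure from $(-r,\infty)$.

\medskip
\noindent\textbf{(S3) Special Markov property} (\cite{LG95}; for general spatial motions \cite[Appendix]{subor}, restated in \cite[Section 2.1]{LGR}). Fix $a>0$. Each component interval of the open set $\{s:\tau_a(s)<\zeta_s\}$ codes a subtree whose root carries the value $(0,a)$. Let $\omega^j$ be the corresponding snakes, with $a$ subtracted from the second coordinate. Let $\mathcal E_a$ be generated by the null sets and by the snake with these intervals removed by time change.

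Then $X_a$ is $\mathcal E_a$-measurable. Under $\N_0$ and conditionally on $\mathcal E_a$, the measure $\sum_j\delta_{\omega^j}$ is Poisson with intensity $X_a\N_0$. In particular, there is no subtree on $\{X_a=0\}$, so this is a statement about the event $\{X_a>0\}$, which has finite measure.

\medskip
\noindent\textbf{(S4) Subtrees along an ancestral line} (the Markov property of the snake and \cite[Lemma V.5]{book}). Fix $s>0$. Consider the subtrees that branch off the ancestral line of $p(s)$ and are visited after time $s$, each marked by the height $t$ of its root. Under $\N_0(\cdot\mid\sigma>s)$ and given $W_s$, their $W$-snakes form a Poisson measure with intensity $2\,\one_{[0,\zeta_s]}(t)\,\dd t\,\N_{W_s(t)}(\dd\omega)$.

\medskip
We also use textbook facts on Brownian motion \cite{RY}, including the Green formula
\begin{equation}\label{green}
E_x\int_0^{\tau_r}q(B_t)\,\dd t=\int_\R\big(r+|x|+|y|-|x-y|\big)\,q(y)\,\dd y\qquad(q\ge0).
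\end{equation}
It follows from Tanaka's formula for the bounded process $|B_t-y|-|B_t|$.

Lastly, ``the CSBP'' means the continuous-state branching process with $\mathbf E_y[e^{-\lambda X_t}]=e^{-yv_t(\lambda)}$. Its branching mechanism is $\sqrt{8/3}\,\lambda^{3/2}=\int(e^{-\lambda z}-1+\lambda z)\,\pi(\dd z)$. It is a Feller process, and its jump measure has compensator $X_t\,\dd t\,\pi(\dd z)$; see \cite{CLU}.

\section{The compensation formula}\label{sec:comp}

We start with elementary remarks, valid $\N_0$-a.e. By the first-moment formula, $\{s\le\sigma:\hat W_s=0\}$ is Lebesgue null, and so is $\{s\le\sigma:\hat\Lambda_s=a\}$ for each fixed $a\ge0$. So a fixed $a\geq 0$ is not a level. In particular, all levels are positive and no $u_i$ is the root. No $u_i$ is a branch point either, since given $\zeta$ the countably many branch points have nondegenerate Gaussian labels.

In \cite{ALG}, the excursion is defined by keeping those descendants of $u_i$ whose path has no zero strictly between $h_i$ and its endpoint. By the remarks above, the corresponding set of times differs from $J_i$ by a null set. So the two definitions agree.

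To see that $e_i$ is continuous, let $s<s'$ be points of $\overline{J_i}$ with $(s,s')\cap J_i=\varnothing$. Then $p(s)=p(s')$, because otherwise the open segment between these points would lie both in $C_i$ and in $p((s,s'))$. Hence $W_s=W_{s'}$, and the jumps of $\gamma_i$ create no discontinuity. Similarly, $\inf J_i$ and $\sup J_i$ project to $u_i$.

\begin{lemma}\label{distinct}
$\N_0$-a.e., distinct components have distinct levels.
\end{lemma}

\begin{proof}
Condition on $\zeta$ and fix rationals $0<s<s'<\sigma$. Condition also on the common part of $W_s$ and $W_{s'}$, which ends at time $m=\min_{[s,s']}\zeta$. The local times gained by the two paths after $m$ are independent, and their laws have no atom in $(0,\infty)$. So, almost surely, $\hat\Lambda_s=\hat\Lambda_{s'}$ forces both gains to be zero. Almost surely in that case, neither path vanishes from time $m$ on, so $p(s)$ and $p(s')$ lie in the same component. Since every $J_i$ contains a rational, the lemma follows.
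\end{proof}

Thus the levels are the atoms of the occupation measure of $\hat\Lambda$, and
\begin{equation}\label{Ji}
J_i=\{s:\hat\Lambda_s=\ell_i,\ \hat W_s\ne0\}.
\end{equation}
In particular, $\mu=\sum_i\delta_{(\ell_i,e_i)}$ is a measurable function of the snake. Let $\F_a$ be generated by $(X_r)_{r\le a}$, the restriction of $\mu$ to $(0,a]\times\cS$, and the null sets.

We have $\F_a\subset\mathcal E_a$. Indeed, the time change in (S3) only removes times at which $\hat\Lambda_s\ge a$. By \eqref{Ji}, it preserves the levels below $a$ and their excursions, and $a$ itself is a.e.\ not a level. For $r<a$, it also preserves $X_r^\eta$ for all small $\eta$, since the paths $\Lambda_s$, $s\le\sigma$, are equicontinuous.

The excursions of level greater than $a$ are exactly the excursions of the snakes $\omega^j$ in (S3), with levels increased by $a$. Also $X_{a+b}=\sum_jX_b(\omega^j)$ for $b>0$, by \eqref{exit}, since only finitely many $\omega^j$ reach local time $b$. So (S2) and (S3) give:
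\begin{equation}\label{markov}
\text{under $\N_0(\cdot\mid X_a>0)$, $(X_{a+t})_{t\ge0}$ is the CSBP, relative to the filtration $(\F_{a+t})_{t\ge0}$.}
\end{equation}
For $D\in\F_a$ and measurable $K\subset\cS$, they also give
\begin{align}
\N_0(\one_DX_{a+b})&=\N_0(\one_DX_a),\label{mart}\\
\N_0\big(\one_D\,\mu((a,a+b]\times K)\big)&=\N_0(\one_DX_a)\,m_K(b),\label{incr}
\end{align}
where $m_K(b)=\N_0(\mu((0,b]\times K))$. We \emph{define} the excursion measure by
\[
\M_0(K)=m_K(1).
\]

Put
\[
Y_r^\ve=\int_0^\sigma f_\ve(\hat W_s)\,\one\{\zeta_s<\tau_r(s)\}\,\dd s .
\]
For fixed $r>0$, we have $Y_r^\ve=\sum_{\ell_i\le r}A_\ve(e_i)$, $\N_0$-a.e. Hence (S1) and \eqref{green} give
\begin{equation}\label{meanA}
\M_0(A_\ve)=\N_0(Y_1^\ve)=2/\ve .
\end{equation}
Every excursion has $A_1>0$, by continuity of the labels. So $\M_0$ is $\sigma$-finite.

Call a random function $H(r,e)$ \emph{predictable} if it is measurable for the $\sigma$-field generated by the sets $(a,b]\times D\times K$, with $0<a<b$, $D\in\F_a$ and $K\subset\cS$ measurable.

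\begin{proposition}\label{comp}
For every predictable $H\ge0$,
\[
\N_0\Big(\sum_iH(\ell_i,e_i)\Big)
=\N_0\Big(\int_0^\infty\dd r\,X_r\int H(r,e)\,\M_0(\dd e)\Big).
\]
\end{proposition}

\begin{proof}
Take $D$ to be the whole space in \eqref{incr}. Since $\N_0(X_a)=1$, we get $m_K(a+b)=m_K(a)+m_K(b)$. As $m_K$ is nondecreasing, $m_K(b)=b\,\M_0(K)$. Now \eqref{mart} and \eqref{incr} give the formula when $H$ is the indicator of a set $(a,b]\times D\times K$. These sets form a $\pi$-system, and the whole space is an increasing union of such sets on which both sides are finite. So the two measures are equal.
\end{proof}

Taking $H$ deterministic proves Theorem \ref{main}(a).

\section{The Tanaka estimate}

Signed functionals can satisfy a second-moment bound even when their positive and negative parts do not.

\begin{lemma}\label{signed}
Suppose that $F$ is bounded, that $E_x\int_0^\infty|F_t|\,\dd t<\infty$, and that the potential $U$ of $F$ is bounded. Then $\N_x(I(F)^2)\le4E_x\int_0^\infty U_t^2\,\dd t$.
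\end{lemma}

\begin{proof}
Apply (S1) to $F_t^{(n)}=F_t\one\{t\le n\}+nU_n\one\{n<t<n+1/n\}$. Its potential equals $U_t$ for $t\le n$, is bounded by $\|U\|_\infty$, and vanishes for $t\geq n+1/n$. Hence
\[
\N_x\big(I(F^{(n)})^2\big)\le4E_x\int_0^\infty U_t^2\,\dd t+\frac4n\|U\|_\infty^2 .
\]
Since $I(F^{(n)})=I(F)$ for $n>\max\zeta$, Fatou's lemma concludes.
\end{proof}

\begin{proposition}\label{key}
For $\ve>0$, $r>0$ and $x\ne0$,
\begin{align}
\N_0\Big[\Big(X_r+\frac2\ve\int_0^rX_a\,\dd a-Y_r^\ve\Big)^2\Big]&\le\frac85\,r\ve,\label{key1}\\
\N_x\big[(X_0-Y_0^\ve)^2\big]&\le4\ve^2.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
We treat the cases ($x=0$, $r>0$) and ($x\ne0$, $r=0$) together. Let
\[
\nu=\delta_r+\frac2\ve\,\mathrm{Leb}|_{(0,r)},\qquad
M=\int X_a\,\nu(\dd a)-Y_r^\ve,\qquad
\phi(y)=\Big(1-\frac{|y|}\ve\Big)_+^2 .
\]
Write $|\nu|$ for the total mass of $\nu$. We show that
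\begin{equation}\label{key3}
\N_x(M^2)\le4E_x\int_0^{\tau_r}\phi(B_t)^2\,\dd t .
\end{equation}
This gives both bounds. Indeed, $\int\phi^2=2\ve/5$, and the kernel in \eqref{green} equals $r$ in the first case and is at most $2\ve$ on the support of $\phi$ in the second.

As distributions, $\frac12\phi''=f_\ve-\frac2\ve\delta_0$. By the It\^o--Tanaka formula,
\[
\phi(B_t)+\frac2\ve L_t-\int_0^tf_\ve(B_u)\,\dd u
\]
is a local martingale. Up to time $\tau_r$, it is dominated by $|\nu|+\int_0^{\tau_r}f_\ve(B_u)\,\dd u$, which is integrable by \eqref{green}. So, on $\{t<\tau_r\}$,
\begin{equation}\label{tanaka}
1+\frac2\ve(r-L_t)-E_x\Big[\int_t^{\tau_r}f_\ve(B_u)\,\dd u\Bigm|\mathcal B_t\Big]=\phi(B_t).
\end{equation}

For $\eta>0$, consider the bounded functional
\[
F_t^\eta=\frac1\eta\,\nu\{a:\tau_a<t<\tau_a+\eta\}-f_\ve(B_t)\one\{t<\tau_r\}.
\]
It satisfies $E_x\int_0^\infty|F^\eta_t|\,\dd t<\infty$ and $I(F^\eta)=\int X_a^\eta\,\nu(\dd a)-Y_r^\ve$. By (S1) and (S2), $\N_x(X_a^\eta)=1=\N_x(X_a)$. Scheff\'e's lemma then gives $\N_x|X_a^\eta-X_a|\to0$ as $\eta\to0$. These norms are at most $2$, so $I(F^\eta)\to M$ in $L^1(\N_x)$.

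Next we compute the potential of $F^\eta$. We have
\[
\int_t^\infty F_u^\eta\,\dd u=\nu\{a:\tau_a>t\}-\int_{t\wedge\tau_r}^{\tau_r}f_\ve(B_u)\,\dd u+R_t^\eta,
\]
where
\[
R_t^\eta=\int\one\{\tau_a\le t\}\Big(1-\frac{t-\tau_a}\eta\Big)_+\nu(\dd a)
\]
is $\mathcal B_t$-measurable. The term $\nu\{a:\tau_a>t\}$ equals $1+\frac2\ve(r-L_t)$ if $t<\tau_r$, and $0$ otherwise. By \eqref{tanaka}, the potential is therefore
\[
U_t^\eta=\phi(B_t)\one\{t<\tau_r\}+R_t^\eta .
\]
Here $0\le R^\eta_t\le|\nu|$ and $\int_0^\infty R_t^\eta\,\dd t=|\nu|\eta/2$. So $U^\eta$ is bounded, and $R^\eta\to0$ in $L^2(P_x\otimes\dd t)$. Apply Lemma \ref{signed} to $F^\eta$, and let $\eta\to0$ along a sequence for which $I(F^\eta)\to M$ a.e. Fatou's lemma gives \eqref{key3}.
\end{proof}

\section{Boundary sizes are the jumps}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The process
\[
M_r^\ve=X_r+\frac2\ve\int_0^rX_a\,\dd a-\sum_{\ell_i\le r}A_\ve(e_i),\qquad r>0,
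\]
is c\`adl\`ag, adapted and integrable under $\N_0$. By \eqref{mart}, \eqref{meanA} and Proposition \ref{comp},
\[
\N_0\big(\one_D(M_b^\ve-M_a^\ve)\big)=0\qquad(0<a<b,\ D\in\F_a).
\]
By \eqref{key1}, it is square integrable. So its increments are orthogonal to the past, and
\[
\N_0\Big(\sum_{k=1}^{n-1}\big(M^\ve_{(k+1)r/n}-M^\ve_{kr/n}\big)^2\Big)\le\N_0\big((M_r^\ve)^2\big)\le\frac85\,r\ve .
\]
As $n\to\infty$, the lower limit of the sum is at least $\sum_{0<a\le r}(\Delta M_a^\ve)^2$.

Put $\alpha_\ve(a)=A_\ve(e_i)$ if $a=\ell_i$, and $\alpha_\ve(a)=0$ if $a$ is not a level. This is well defined by Lemma \ref{distinct}, and $\Delta M^\ve_a=\Delta X_a-\alpha_\ve(a)$. Fatou's lemma gives
\begin{equation}\label{jumps}
\N_0\Big(\sum_{0<a\le r}\big(\Delta X_a-\alpha_\ve(a)\big)^2\Big)\le\frac85\,r\ve .
\end{equation}
Sum this bound over $\ve_n=n^{-2}$, for each integer $r$. We find that, $\N_0$-a.e., $\alpha_{\ve_n}(a)\to\Delta X_a$ for all $a>0$ simultaneously. Since $\ve^2\alpha_\ve(a)$ is nondecreasing in $\ve$ and $\ve_{n+1}/\ve_n\to1$, the convergence holds as $\ve\downarrow0$. Thus $X$ is continuous at every $a$ that is not a level, and $A_\ve(e_i)\to Z(e_i)=\Delta X_{\ell_i}$ for all $i$. The bound \eqref{rate} follows from \eqref{jumps} with $r=1$.

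It remains to show that $Z(e_i)>0$ for all $i$. It suffices to treat the component $C_i$ containing $p(s)$, for a fixed rational $s>0$, on the event $\{\sigma>s\}$. By (S4) and (S2), given $W_s$, the number of subtrees $\omega$ in (S4) that branch off at a height in $(h_i,\zeta_s)$ and satisfy $X_0(\omega)>0$ is Poisson with mean
\[
3\int_{h_i}^{\zeta_s}\frac{\dd t}{W_s(t)^2}.
\]
This integral is infinite, because L\'evy's modulus of continuity gives $W_s(h_i+t)^2=O(t\log(1/t))$ as $t\downarrow 0$. So such a subtree $\omega$ exists. By \eqref{key2}, almost surely all these subtrees satisfy $Y_0^{\ve_n}(\omega)\to X_0(\omega)$. The points of $\omega$ whose path in $\omega$ has not hit $0$ belong to $C_i$. Hence $A_\ve(e_i)\ge Y_0^\ve(\omega)$, and $Z(e_i)\ge X_0(\omega)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Use (a), (b), \eqref{markov} and the jump compensator of the CSBP. For measurable $q\ge0$,
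\[
\M_0(q(Z))=\N_0\Big(\sum_{1<r\le2,\ \Delta X_r>0}q(\Delta X_r)\Big)=\pi(q)\int_1^2\N_0(X_r)\,\dd r=\pi(q).
\]
The scaling $\theta_\lambda$ maps $\N_0$ to $\lambda\N_0$, and it turns $(\ell_i,e_i)$ into $(\sqrt\lambda\,\ell_i,\theta_\lambda e_i)$. By (a), it maps $\M_0$ to $\lambda^{3/2}\M_0$. Also $Z\circ\theta_\lambda=\lambda Z$, so the normalized excursion $\bar e=\theta_{1/Z(e)}e$ is unchanged by scaling. Therefore
\[
\M_0(Z>t,\ \bar e\in K)=t^{-3/2}\,\M_0(Z>1,\ \bar e\in K).
\]
So $(Z,\bar e)$ has law $\pi\otimes Q$ for a probability measure $Q$. Let $\M_0^z$ be the image of $Q$ under $\theta_z$. This family has the required properties. For any family with these properties, $(Z,\bar e)$ has law $\pi\otimes\M_0^1$, which gives uniqueness.
\end{proof}

\section{Conditional independence}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Fix $a,\delta>0$. Let $T_0=a$, and let $T_1,T_2,\dots$ be the successive times $r>a$ at which $\Delta X_r>\delta$. They are stopping times. Only finitely many are finite, since $X$ is c\`adl\`ag and eventually zero.

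Put $\bar g(r,z)=\M_0^z(g(r,\cdot))$. On $\{T_n<\infty\}$, let $e^{(n)}$ be the excursion of level $T_n$, and set
\[
\xi_n=g(T_n,e^{(n)}),\qquad\bar\xi_n=\bar g(T_n,\Delta X_{T_n}).
\]
Set $\xi_n=\bar\xi_n=0$ on $\{T_n=\infty\}$. Both variables are $\F_{T_n}$-measurable. We claim that, for all $n\ge1$ and all measurable $G\ge0$,
\begin{equation}\label{swap}
\N_0\big(G(X)\,\xi_1\cdots\xi_{n-1}\,\xi_n\big)=\N_0\big(G(X)\,\xi_1\cdots\xi_{n-1}\,\bar\xi_n\big).
\end{equation}

Both integrands vanish outside $\{X_a>0\}$, which has finite measure. So it suffices to take $G(X)=\exp(-\sum_k\lambda_kX_{t_k})$, with finitely many $t_k>0$ and $\lambda_k\ge0$. By \eqref{markov} and the strong Markov property at $T_n$, we may replace $G(X)$ on both sides by $\Gamma(T_n,X_{T_n})$, where
\[
\Gamma(r,y)=\exp\Big(-\sum_{t_k<r}\lambda_kX_{t_k}\Big)\;\mathbf E_y\Big[\exp\Big(-\sum_{t_k\ge r}\lambda_kX_{t_k-r}\Big)\Big].
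\]
The first factor is adapted and left-continuous in $r$. The second is a deterministic function of $(r,y)$. Hence
\[
H(r,z)=\xi_1\cdots\xi_{n-1}\,\one\{T_{n-1}<r\le T_n\}\,\one\{z>\delta\}\,\Gamma(r,X_{r-}+z)
\]
is predictable. By (b), the two sides of \eqref{swap} are now
\[
\N_0\Big(\sum_iH(\ell_i,Z(e_i))\,g(\ell_i,e_i)\Big)
\quad\text{and}\quad
\N_0\Big(\sum_iH(\ell_i,Z(e_i))\,\bar g(\ell_i,Z(e_i))\Big),
\]
since only the term with $\ell_i=T_n$ can contribute. By Proposition \ref{comp} and (c), both equal
\[
\N_0\Big(\int_0^\infty\dd r\,X_r\int H(r,z)\,\bar g(r,z)\,\pi(\dd z)\Big).
\]
This proves \eqref{swap}.

Since $\bar\xi_n$ is a function of $X$, we can absorb it into $G$ and apply \eqref{swap} with $n-1$, and so on. This gives
\[
\N_0\big(G(X)\,\xi_1\cdots\xi_n\big)=\N_0\big(G(X)\,\bar\xi_1\cdots\bar\xi_n\big).
\]
Replace $G(X)$ by $G(X)\one\{T_n<\infty=T_{n+1}\}$ and sum over $n\ge0$. We obtain \eqref{product} with both products restricted to the levels $r>a$ such that $\Delta X_r>\delta$.

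If $\N_0(G(X))<\infty$, let $a,\delta\downarrow0$ and use dominated convergence. For general $G$, apply the result to $(G(X)\wedge k)\one\{X_{1/k}>0\}$. This increases a.e.\ to $G(X)$, because $X$ is absorbed at $0$ and has at least one jump. Monotone convergence completes the proof.
\end{proof}

\section{Excursions above the minimum}\label{sec:min}

The second form of the theorem \cite[Theorem 40]{ALG} follows by a deterministic change of labels. As noted in (S2), under $\N_0$ the process $W'=|W|-\Lambda$ has the same law as $W$. Since $\Lambda_s$ increases only at zeros of $W_s$,
\[
\min_{u\le t}W_s'(u)=-\Lambda_s(t),\qquad W_s'(t)-\min_{u\le t}W_s'(u)=|W_s(t)| .
\]
So the excursions of $W'$ above its ancestral minimum are the $|e_i|$. They start at the points $u_i$, whose $W'$-labels are $-\ell_i$. The exit measure of $W'$ from $(-r,\infty)$ has mass $X_r$, and $Z(|e|)=Z(e)$.

Let $\N_0^*$ and $\N_0^{*,z}$ be the images of $\M_0$ and $\M_0^z$ under $e\mapsto|e|$. By (a), the pairs $(-\ell_i,|e_i|)$ have intensity $\mathrm{Leb}|_{(-\infty,0)}\otimes\N_0^*$, which is the property that characterizes $\N_0^*$ in \cite{ALG}. By (b)--(d), the excursions above the minimum correspond one-to-one to the jumps of the exit measure process. Given this process, they are independent, and the excursion attached to a jump of size $z$ has law $\N_0^{*,z}=\N_0^*(\cdot\mid Z=z)$.

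Finally, each $e_i$ has constant sign, and $\N_0$ is invariant under $W\mapsto-W$. Hence $\M_0=\frac12(\N_0^*+\check\N_0^*)$, where $\check\N_0^*$ is the image of $\N_0^*$ under $e\mapsto-e$.

\end{document}
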